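\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sylow branching coefficients at the prime 3]{Positivity of all Sylow branching coefficients for symmetric groups at the prime 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

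\begin{abstract}
For every $n$ and every irreducible character $\theta$ of a Sylow $3$-subgroup of $S_n$, we determine the irreducible constituents of $\theta{\uparrow}^{S_n}$. They are described by explicit linear inequalities and an explicit list of exceptions. This extends a theorem of Law, which gives the answer for the quasi-trivial linear characters.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group with Sylow $p$-subgroup $P$. The multiplicities
\[ Z^\chi_\theta=\langle\chi{\downarrow}_P,\theta\rangle,\qquad \chi\in\Irr(G),\ \theta\in\Irr(P), \]
are the \emph{Sylow branching coefficients} of $G$. Knowing which of them are positive already gives structural information. For example, Malle and Navarro \cite{MN} proved that $P$ is normal exactly when all $\chi$ lying over the trivial character of $P$ have degree prime to $p$; see also \cite{GLLV}.

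Let $P_n$ be a Sylow $p$-subgroup of $S_n$, and label $\Irr(S_n)$ by the set $\cP(n)$ of partitions of $n$. The positivity problem asks for the sets
\[ \Omega(\theta)=\{\lambda\in\cP(n)\mid Z^{\chi^\lambda}_\theta>0\},\qquad\theta\in\Irr(P_n). \]
Write $\cB_n(t)$ for the set of partitions of $n$ with at most $t$ rows and at most $t$ columns. Let $m(\theta)\le n$ be maximal and $M(\theta)$ minimal such that $\cB_n(m(\theta))\subseteq\Omega(\theta)\subseteq\cB_n(M(\theta))$.

Giannelli and Law found $\Omega(\theta)$ for the trivial character when $p$ is odd \cite{GL1}. For $p\ge5$ they found $\Omega(\theta)$ for the so-called quasi-trivial linear characters, and $m(\theta)$ and $M(\theta)$ for all linear characters \cite{GL2}. Law \cite{L} treated the same two questions for $p=3$, where the answers are considerably more complicated. Later, again for $p\ge5$, Giannelli and Law \cite{GL3} computed $m(\theta)$ and $M(\theta)$ for all irreducible $\theta$, and $\Omega(\theta)$ for a certain class of them. They record as an open problem the determination of $\Omega(\theta)$ between the two squares. For $p=2$ we refer to \cite{LO,V}.

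The aim of this article is to solve the positivity problem completely for $p=3$. Our first main result, \textbf{Theorem~\ref{thm:a}}, determines $\Omega(\theta)$ for every $n$ and every $\theta\in\Irr(P_n)$. Repeatedly remove from $\lambda$ the longer of its first row and first column, and let $t_i$ be the number of boxes left after $i$ steps. Then $\lambda\in\Omega(\theta)$ if and only if the $t_i$ satisfy certain linear inequalities and, when one of these is tight, the remaining partition avoids a short table. The inequalities are computed recursively from the wreath product description of $\theta$. For linear characters, \textbf{Theorem~\ref{thm:b}} gives them in closed form.

From this we obtain $m(\theta)$ and $M(\theta)$ for all irreducible $\theta$ in \textbf{Theorem~\ref{thm:c}}. Finally, \textbf{Theorem~\ref{thm:d}} shows that the number of inequalities needed can grow faster than any power of $n$, but that positivity can nevertheless be decided in time polynomial in $n$.

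\begin{remark}
Several ingredients come from earlier work. The use of triples of partitions that are not all equal, and the rule for multiplying the sets $\cB_n(t)$, are due to Giannelli and Law \cite{GL1,GL2}. Our formula \eqref{eq:face} extends \cite[Lemma 4.6]{GL2}. The idea of avoiding a bad partition by exchanging a box between two factors is used throughout \cite{L}. The only results of \cite{L} on which our proofs depend are the direct computations for $S_9$ and $S_{27}$ recalled in Lemma~\ref{lem:small}.\hfill$\lozenge$
\end{remark}

In Section~\ref{sec:prelim} we fix notation, state the main results and collect facts on Littlewood--Richardson coefficients. In Section~\ref{sec:faces} we study the inequalities and prove that our conditions are necessary. Sufficiency is proved by induction in Section~\ref{sec:induction}, and the main results are deduced in Section~\ref{sec:proofs}.

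\section{Preliminaries}\label{sec:prelim}

From now on $p=3$. We identify partitions with their diagrams. A \emph{line} is a row or a column; a shape is itself called a line if it is contained in one. The \emph{width} $w(\lambda)$ is the length of the longest line of $\lambda$. A partition is \emph{thin} if it is a hook or has at most two rows or at most two columns. It is \emph{central} if $w(\lambda)\le|\lambda|/2+1$. Two partitions of the same size are \emph{neighbours} if they differ by moving one box.

We use the notation of \cite{Mac} for symmetric functions in $z_1,z_2,\dotsc$. For Schur positive $f$ let $\supp f=\{\lambda\mid\langle f,s_\lambda\rangle>0\}$, and write $f\ge g$ if $f-g$ is Schur positive. The \emph{constituents} of a skew shape $D$ are the elements of $\supp s_D$.

\subsection{Wreath products and the Sylow $3$-subgroups of $S_n$}

For a polynomial or series $f$, let $p_3[f]$ be obtained by cubing every variable, and put
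\[ L_0[f]=\tfrac13(f^3+2p_3[f])=(s_{(3)}+s_{(1^3)})[f],\qquad L_1[f]=\tfrac13(f^3-p_3[f])=s_{(2,1)}[f]. \]
Let $F_\theta$ be the Frobenius characteristic of $\theta{\uparrow}^{S_n}$, so that $\Omega(\theta)=\supp F_\theta$.

The group $P_n$ is a direct product of groups $P_{3^k}$, and $F_\theta$ is multiplicative over the factors. For $n=1$ we have $F_\theta=p_1$. An irreducible character $\theta$ of $P_{3^k}=P_{3^{k-1}}\wr C_3$ has one of two forms.
\begin{itemize}
\item It is induced from $\theta_1\times\theta_2\times\theta_3$, with the $\theta_i$ not all equal. Then $F_\theta=F_{\theta_1}F_{\theta_2}F_{\theta_3}$.
\item It is the product $\cX(\psi;\phi)$ of the standard extension of $\psi\times\psi\times\psi$ with some $\phi\in\Irr(C_3)$. Then $F_\theta=L_0[F_\psi]$ if $\phi$ is trivial, and $F_\theta=L_1[F_\psi]$ otherwise.
\end{itemize}

Our induction needs a larger class. Let $\cF$ consist of all expressions built from $p_1$ using products, positive integer multiples, $L_0$ and $L_1$. We reorder factors and collect scalars freely, so each element of $\cF$ is a multiple of a product of \emph{indecomposable} factors $p_1$ or $L_\eps[g]$. For $\sfs\in\{0,1\}^k$ the \emph{tower}
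\[ F(\sfs)=L_{\sfs_k}[\,\cdots L_{\sfs_1}[p_1]\cdots] \]
equals $F_{\phi(\sfs)}$, where $\phi(\sfs)$ is the linear character of $P_{3^k}$ so labelled in \cite{L}. The empty sequence gives $p_1$. For every linear $\phi$, the function $F_\phi$ is a product of towers.

Elements of $\cF$ involve only odd power sums. Hence their supports are closed under conjugation, and $\langle f,s_{(a)}g\rangle=\langle f,s_{(1^a)}g\rangle$ for $f\in\cF$ and any $g$. One checks directly that
\begin{gather}
L_\eps[f+g]=L_\eps[f]+L_\eps[g]+f^2g+fg^2,\label{eq:sum}\\
\begin{aligned}
L_0[fg]&=L_0[f]L_0[g]+2L_1[f]L_1[g],\\
L_1[fg]&=L_1[f]L_0[g]+L_0[f]L_1[g]+L_1[f]L_1[g].
\end{aligned}\label{eq:prod}
\end{gather}
By \eqref{eq:sum}, $L_\eps$ preserves $\ge$ on Schur positive functions, $L_\eps[qf]\ge2f^3$ for integers $q\ge2$, and
\begin{equation}\label{eq:mixed}
\supp(s_\mu s_\nu s_\pi)\subseteq\supp L_\eps[f]\quad\text{if $\mu,\nu,\pi\in\supp f$ are not all equal.}
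\end{equation}

\subsection{The main results}

A \emph{word} is a finite sequence $\sigma$ of positive integers which, unless empty, begins with $1$, contains no other $1$, and has each later letter at most one more than the largest letter before it. Its largest letter is $r(\sigma)$, with $r(\emptyset)=0$. The last letter of $\sigma j$ is \emph{new} if $j=r(\sigma)+1$. We write $\sigma^-$ for $\sigma$ without its last letter, and $\sigma(i)$ for the part of $\sigma$ before the last occurrence of $i$.

\begin{definition}\label{def:d}
Let $f\in\cF$ and $f_\emptyset=f$. Given $f_\sigma$, let $d_\sigma=d_\sigma(f)$ be the least total degree of a monomial in $f_\sigma$. To obtain $f_{\sigma j}$ from $f_\sigma$, replace the exponent of $z_j$ in each monomial $z^y$ by $|y|-d_\sigma$. With $r=r(\sigma)$, let $\partial_\sigma f$ be the part of degree $d_\sigma$ of $f_\sigma(0,\dotsc,0,z_{r+1},z_{r+2},\dotsc)$, regarded as a symmetric function.
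\end{definition}

Thus $d_\emptyset=\deg f$, $\partial_\emptyset f=f$ and $f_1=f(1,z_2,z_3,\dotsc)$. Each later step is the strict transform in one chart of the blow-up of the origin. Lemma~\ref{lem:rec} gives a recursion for $d_\sigma$ and $\partial_\sigma f$ which does not require expanding $f$. It shows that $d_{\sigma j}\le d_\sigma/3$, and it expresses $\partial_\sigma f$ as an element of $\cF$ whenever $d_\sigma>0$.

\begin{definition}
For $\lambda\in\cP(\deg f)$ let $\lambda^{(0)}=\lambda$, and obtain $\lambda^{(i+1)}$ from $\lambda^{(i)}$ by removing the longer of its first row and first column (the row, in case of a tie). Put $t_i=|\lambda^{(i)}|$ and define recursively
\begin{equation}\label{eq:e}
e_\sigma(\lambda)=t_{r(\sigma)}+\sum_{i=1}^{r(\sigma)}e_{\sigma(i)}(\lambda)-d_\sigma .
\end{equation}
\end{definition}

\begin{definition}
If $g\in\cF$ is a multiple of an expression in Table~\ref{table}, its \emph{holes} are all the partitions listed against that expression, together with their conjugates. All other elements of $\cF$ have no holes. We call the holes $(4,3,2)$ and $(3,3,2,1)$ of $F(00)$ the \emph{twins}.
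\end{definition}

\begin{table}[ht]
\[ \def\arraystretch{1.25}
\begin{array}{c|l|l}
\hline
& g,\text{ of degree }n & \text{holes}\\ \hline
\text{I} & F(1^a0^b),\ b\ge1 & \text{the thin partitions of width }\frac{n+3^b}2-1\\
\text{II} & F(1^a00) & (\frac{n+1}2,\frac{n-1}2)\\
\text{III} & F(1^a0^b)F(1^c),\ b\in\{1,2\} & (\frac n2,\frac n2)\\ \hline
\text{IV} & F(0)^2 & (3,2,1)\\
& F(00) & (4,3,2)\\
& F(01),\ F(11),\ F(0)^2F(1) & (3,3,3)\\
& F(00)F(1) & (4,4,4)\\ \hline
\end{array} \]
\caption{The holes. Here $a,c\ge0$ are arbitrary.}\label{table}
\end{table}

\begin{theorem}\label{thm:a}
Let $p=3$, $n\in\N$, $\theta\in\Irr(P_n)$ and $f=F_\theta$. A partition $\lambda$ of $n$ lies in $\Omega(\theta)$ if and only if the following hold for every word $\sigma$ with $d_\sigma(f)>0$, including $\sigma=\emptyset$:
\begin{itemize}
\item[(i)] $e_\sigma(\lambda)\ge0$;
\item[(ii)] if $e_\sigma(\lambda)=0$, then $\lambda^{(r(\sigma))}$ is not a hole of $\partial_\sigma f$.
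\end{itemize}
\end{theorem}

Over products, $d_\sigma$ is additive and $\partial_\sigma$ is multiplicative. Also $\partial_\sigma f$ is a positive constant when $d_\sigma=0$. So the next theorem makes Theorem~\ref{thm:a} fully explicit for all linear characters of $P_n$.

\begin{theorem}\label{thm:b}
Let $\sfs\in\{0,1\}^k$ have its ones in positions $a_1<\dots<a_z$, and let $\sigma=(1,i_1,\dotsc,i_{j-1})$ be a word. Then $d_\sigma(F(\sfs))>0$ if and only if $j\le z$ and, whenever $l<j$ and position $a_l$ of $\sfs$ is immediately preceded by a $0$, the letter $i_l$ does not occur again later in $\sigma$. In that case
\[ d_\sigma(F(\sfs))=3^{k-a_j}\qquad\text{and}\qquad\partial_\sigma F(\sfs)=F(\sfs_{a_j+1},\dotsc,\sfs_k). \]
\end{theorem}

For $f\in\cF$ put $N(f)=\deg f-d_1-d_{12}-d_{122}-\cdots$.

\begin{theorem}\label{thm:c}
Let $\theta\in\Irr(P_n)$ and $f=F_\theta$. Then $M(\theta)=n-d_1$, and
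\[ m(\theta)=\begin{cases}
\min\{w(\lambda)\mid\lambda\text{ a hole of }f\}-1&\text{if $f$ has a hole},\\
N(f)-1&\text{if $f$ has no hole, $d_{12}=0$ and $\partial_1f$ has a hole},\\
N(f)&\text{otherwise}.
\end{cases} \]
In particular, if $n\ge13$ and $w(\lambda)<n/2$, then $\chi^\lambda{\downarrow}_{P_n}$ contains every irreducible character of $P_n$.
\end{theorem}

\begin{theorem}\label{thm:d}
\begin{itemize}
\item[(a)] Given $\lambda$ and the wreath product description of $\theta$, one can decide in time polynomial in $n$ whether $\lambda\in\Omega(\theta)$. At most $1+\log_3n$ non-empty words need to be examined.
\item[(b)] For $\theta=\phi(1^k)$, any system of linear inequalities in $t_1,t_2,\dotsc$ with the same solutions in $\cP(3^k)$ as Theorem~\ref{thm:a}(i) has at least $B_{k-1}$ members, where $B_{k-1}$ is the Bell number.
\end{itemize}
\end{theorem}

\begin{example}
(i) For $\theta=\phi(1111)$ and $n=81$, the inequalities are
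\begin{gather*}
t_1\ge27,\qquad t_1+t_2\ge36,\qquad t_1+2t_2\ge39,\qquad t_1+3t_2\ge40,\\
2t_1+t_2+t_3\ge66,\qquad 2t_1+3t_2+t_3\ge76,\qquad 3t_1+t_2+2t_3\ge94,\\
3t_1+2t_2+2t_3\ge103,\qquad 4t_1+2t_2+t_3+t_4\ge130.
\end{gather*}
The set $\Omega(\theta)$ consists of their solutions other than $(54,18,3^3)$, $(54,4^3,1^{15})$ and their conjugates. These exceptions come from $\partial_{12}F_\theta=F(11)$.

(ii) Let $\theta\in\Irr(P_{27})$ be induced from $\phi(10)\times\phi(10)\times\phi(11)$. Then $d_1=9$, $d_{12}=1$ and $\partial_1F_\theta=F(0)^2F(1)$. So $\Omega(\theta)$ is $\cB_{27}(18)$ without $(18,9)$, $(18,1^9)$, $(18,3^3)$ and their conjugates.\hfill$\lozenge$
\end{example}

\begin{remark}
Some cases of row III are missing from the formula for $m(\phi)$ in the arXiv version of \cite[Theorem 2.20]{L}. For instance, let $F_\phi=F(100)p_1$. The restriction of $\chi^{(14,14)}$ to $S_{27}$ is $\chi^{(14,13)}$, and $(14,13)\notin\Omega(\phi(100))$. Thus $(14,14)\notin\Omega(\phi)$, and $m(\phi)$ is $13$ rather than $18$.\hfill$\lozenge$
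\end{remark}

\subsection{Littlewood--Richardson coefficients}

We use the following facts, and their conjugate forms.
\begin{itemize}
\item[(LR1)] If $\lambda_1=\mu_1+\nu_1$, then $c^\lambda_{\mu\nu}$ is unchanged when the three first rows are deleted. (Compare the terms of top degree in $z_1$.)
\item[(LR2)] If $c^\lambda_{\mu\nu}>0$, then the number of boxes of $\lambda$ outside the first $a$ rows and $b$ columns is at least the sum of the corresponding numbers for $\mu$ and $\nu$. (By \cite{BR}, this number is the least degree in $X$ of the hook Schur function $s_\lambda(A\cup X\mid B)$, where $|A|=a$, $|B|=b$ and $X$ is infinite.)
\item[(LR3)] Let $a/2<c\le a$ and $b/2<c'\le b$. For each $\lambda\in\cB_{a+b}(c+c')$ there are $\mu\in\cB_a(c)$ and $\nu\in\cB_b(c')$ with $c^\lambda_{\mu\nu}>0$ \cite[Proposition 3.2]{GL2}.
\item[(LR4)] A skew shape has only one constituent $\mu$ if and only if it is a translate of $\mu$ or of its $180^\circ$ rotation \cite[Lemma 4.4]{BK}. We then call it \emph{rigid of shape $\mu$}.
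\end{itemize}
Boxes are ordered coordinatewise. An unrotated diagram has one minimal box, and a rotated diagram has one maximal box.

The first part of the next lemma is a case of \cite[Theorem A]{GL1}. The second is read off from the lists of $\Omega(\phi(\sfs))$ for $k\le3$ in \cite[Section 3]{L}.

\begin{lemma}\label{lem:small}
\begin{itemize}
\item[(a)] $\supp F(00)^2=\cP(18)$.
\item[(b)] Let $k\le3$ and $\sfs\in\{0,1\}^k$. Put $M=3^k-3^{k-a}$ if the first $1$ of $\sfs$ is in position $a$, and $M=3^k$ if there is none. Up to conjugation, the non-thin partitions of width less than $M$ outside $\supp F(\sfs)$ are exactly: $(4,3,2)$ for $\sfs=00$; $(3^3)$ for $\sfs\in\{01,11\}$; and $(17,9,1)$, $(17,2,1^8)$ for $\sfs\in\{110,111\}$.
\end{itemize}
\end{lemma}

\subsection{Further combinatorics of skew shapes}

\begin{lemma}\label{lem:skew}
Let $D$ be a skew shape with $a$ boxes.
\begin{itemize}
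\item[(a)] Any two constituents of $D$ are joined by a sequence of constituents in which consecutive terms are neighbours.
\item[(b)] If $c>a/2$ and every line of $D$ has at most $c$ boxes, then $D$ has a constituent of width at most $c$.
\item[(c)] The set of constituents of $D$ is not $\{(4,3,2),(3,3,2,1)\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We use the well-known irreducibility of skew representations (compare \cite{R}). Take the skew representation of $S_a$ in Young's seminormal form, and let $J$ multiply each standard tableau by the content of the box containing $1$. The algebra generated by $J$ and $S_a$ contains all the content operators. These separate the standard tableaux, and adjacent transpositions connect them, so the algebra acts irreducibly. As $J$ commutes with a subgroup $S_{a-1}$, it maps the $\mu$-isotypic component into the sum of the components of $\mu$ and its neighbours. This proves (a).

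(b) Sorting the row lengths of $D$ gives a constituent with at most $c$ columns. Dually, there is one with at most $c$ rows. Join them as in (a). If no term has width at most $c$, then a term with more than $c$ rows is next to one with more than $c$ columns. Their union has $a+1\ge2c+1$ boxes, which is impossible.

(c) Such a shape would have exactly four non-empty rows and four non-empty columns. If it were connected, its rim would be its only removable ribbon of size $7$. This contradicts the Murnaghan--Nakayama rule, since neither partition has a $7$-hook. If it were disconnected, then $s_D\ge s_\pi s_\kappa$ for some non-empty $\pi,\kappa$, and we would have $\pi+\kappa=(4,3,2)$ and $\pi\cup\kappa=(3,3,2,1)$ (union of parts). This forces $\{\pi,\kappa\}=\{(3,3,2),(1)\}$, and then $(3^3)$ is a constituent.
\end{proof}

\begin{lemma}\label{lem:nbr}
Let $\nu$ be a partition of $b\ge1$.
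\begin{itemize}
\item[(a)] Suppose that $b\ge2$, $\nu\subsetneq\kappa$ and $\kappa$ is not a line. Then $\nu$ has a neighbour inside $\kappa$, unless $\kappa$ is a rectangle with $b+1$ boxes.
\item[(b)] Let $b/2<c\le b$ and $\nu\in\cB_b(c)$, and let $\lambda/\nu$ be rigid and not a line. Suppose that $\nu$ has no neighbour in $\cB_b(c)$ inside $\lambda$. Then $2c=b+1$, and either $\lambda$ is thin, or $\lambda$ is a rectangle and $\nu\in\{(1),(2,1)\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If there is no neighbour, then adding to $\nu$ any addable box of $\kappa$ gives a rectangle. This rectangle is not a line, as $\kappa$ is not a line and $b\ge2$. It must equal $\kappa$, since otherwise we could instead lengthen the first row or column of $\nu$.

(b) If $b=1$, then $\lambda/\nu$ has two minimal boxes. So it is rotated, and $\lambda$ is a rectangle. Let $b\ge2$, and let $\kappa$ be the part of $\lambda$ in the $c\times c$ square. If $\kappa=\nu$, then $b<2c$ forces $\lambda/\nu$ into the first row and column, so that it is a line or disconnected. Hence by (a), $\kappa$ is a rectangle with $b+1\le2c$ boxes and is not a line. One of its sides is $c$, because $\kappa\neq\lambda$. So $\kappa=(c,c)$ up to conjugation, and $2c=b+1$. If $c\ge3$ then $\lambda$ is thin. If $c=2$ then $\nu=(2,1)$, and $\lambda/\nu$ has at least two minimal boxes, so $\lambda$ is a rectangle.
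\end{proof}

\section{The inequalities and their faces}\label{sec:faces}

\subsection{The recursion}

Let $T(0)=0$ and $T(d)=\lceil3d/2\rceil-1$ for $d\ge1$. Then $T(d)+T(d')\le T(d+d')$, and for $d\ge1$
\begin{equation}\label{eq:T}
d\le T(d)<3d/2,\qquad T(3d)=T(d)+T(2d)+1>3T(d).
\end{equation}
For $\sigma\ne\emptyset$ and $i\ge2$, let $E_{\sigma,i}(f)$ be obtained from $f_\sigma$ by putting $z_i=x$ and all other variables equal to $0$. Directly from Definition~\ref{def:d},
\begin{equation}\label{eq:E}
E_{\sigma j,j}=x^{-d_\sigma}E_{\sigma,j},\qquad\text{and}\qquad E_{\sigma j,i}=f_\sigma(0)\ \text{ if $d_\sigma=0$ and $i\ne j$}.
\end{equation}
Call $\sigma$ \emph{critical} for $f$ if $d_{\sigma^-}(f)>0$ and $f_\sigma(0)=1$.

\begin{lemma}\label{lem:rec}
Let $f,g\in\cF$ and $\sigma\ne\emptyset$. Write $d=d_\sigma(f)$ and $d^-=d_{\sigma^-}(f)$.
\begin{itemize}
\item[(a)] $3d\le d^-$.
\item[(b)] $\partial_\sigma f\in\cF$ if $d>0$, and $\partial_\sigma f$ is a positive integer if $d=0$.
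\item[(c)] If $d^->0$, then $x^v$ occurs in every $E_{\sigma,i}(f)$ for $T(d)\le v\le\lfloor d^-/2\rfloor+1$.
\item[(d)] $(fg)_\sigma=f_\sigma g_\sigma$. So $d_\sigma$ is additive, and $\partial_\sigma$ and $E_{\sigma,i}$ are multiplicative.
\item[(e)] If $d^->0$ then $L_\eps[f]_\sigma=L_\eps[f_\sigma]$. If $d>0$ then $\partial_\sigma L_\eps[f]=L_\eps[\partial_\sigma f]$. Moreover $d_\sigma(L_\eps[f])=3d$, unless $\eps=1$ and $\sigma$ is critical for $f$.
\item[(f)] Let $\sigma$ be critical for $f$, and let $q_i$ be the coefficient of $x$ in $E_{\sigma,i}(f)$. Then $d_\sigma(L_1[f])=1$, $\partial_\sigma L_1[f]=q_{r(\sigma)+1}\,p_1$, and
\[ E_{\sigma j,j}(L_1[f])=x^{-1}L_1[E_{\sigma,j}(f)],\qquad E_{\sigma j,i}(L_1[f])=q_j+q_ix\quad(i\ne j). \]
\end{itemize}
\end{lemma}

\begin{proof}
Each step in Definition~\ref{def:d} is a monomial substitution followed by division by $z_j^{d_\sigma}$, which gives (d). Parts (a)--(c) hold for $p_1$, and pass to multiples and products. We assume them for $f$, and prove (e) and (f) for $f$ and (a)--(c) for $L_\eps[f]$.

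Monomial substitutions commute with $L_\eps$. If $h\neq0$ has non-negative integer coefficients, then $L_\eps[h]\ne0$ unless $\eps=1$ and $h$ is a monomial with coefficient $1$. By (b), the lowest degree part of $f_\sigma$ is not a monomial when $d>0$. So induction along $\sigma$ gives (e) as far as the first prefix with $d=0$.

If that prefix $\sigma$ is critical, write $f_\sigma=1+h$. Then $L_1[1+h]=h+h^2+L_1[h]$ has linear part $\sum q_iz_i$, and all $q_i>0$ by (c). This gives (f). In every case, the transforms of $L_\eps[f]$ at longer words have non-zero constant term, which completes (e).

Parts (a) and (b) for $L_\eps[f]$ now follow, as does (c) at the words $\sigma j$ in (f). If $d^->0$, then the interval in (c) contains at least two integers. By \eqref{eq:sum}, $L_\eps[E_{\sigma,i}(f)]$ therefore involves $x^v$ for $3T(d)<v\le3\lfloor d^-/2\rfloor+2$. With \eqref{eq:T}, this proves (c).
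\end{proof}

\begin{lemma}\label{lem:compat}
Let $d_\rho(f)>0$ and $r=r(\rho)$. Let $\rho*\sigma$ be $\rho$ followed by the letters of $\sigma$ increased by $r$. Then $d_{\rho*\sigma}(f)=d_\sigma(\partial_\rho f)$ and $\partial_{\rho*\sigma}f=\partial_\sigma\partial_\rho f$ as symmetric functions.
\end{lemma}

\begin{proof}
We claim that for $\sigma\ne\emptyset$, putting $z_1=\dots=z_{r+1}=0$ in $f_{\rho*\sigma}$ gives $(\partial_\rho f)_\sigma$ in shifted variables. For $\sigma=1$ this is the definition of $\partial_\rho f$. By Lemma~\ref{lem:rec}(b) this specialisation does not change the least degree, so the claim passes from $\sigma$ to $\sigma j$. The lemma follows.
\end{proof}

\subsection{Thin partitions}

Let $f\in\cF$ have degree $n$. By \eqref{eq:E}, the lowest power of $x$ in $f(1,x)=E_{1,2}(f)$ is $n-N(f)$. So $N(f)$ is the greatest exponent of $z_1$ in $f(z_1,z_2)$, and $N(f)>n/2$ by Lemma~\ref{lem:rec}(c).

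\begin{lemma}\label{lem:thin}
A thin partition of width at most $N(f)$ lies in $\supp f$ unless it is a hole of $f$. No hole of $f$ lies in $\supp f$. The holes in row \textup{I} have width $N(f)-1$, and all others have smaller width.
\end{lemma}

\begin{proof}
Write $N=N(f)$, $k(f)=2N-n$ and $f(1,x)=\sum a_jx^j$. The multiplicity of $(n-j,j)$ in $f$ is $a_j-a_{j-1}$. By Pieri's rule, that of $(n-j,1^j)$ is the coefficient of $x^j$ in $f(1,x)/(1+x)$.

Let $X(f)\subseteq\{k(f),k(f)-2,\dotsc\}$ be the set of differences $\lambda_1-\lambda_2$ for $\lambda\in\supp f$ with at most two rows. Let $Y(f)\subseteq\{n-N,\dotsc,N-1\}$ be the set of leg lengths of hooks in $\supp f$. The first set contains $k(f)$, and the second contains both ends of its range.

We prove by induction that the only missing values are the following. In row I, where $k(f)=3^b$, they are $k(f)-2$ from $X(f)$, and the values next to the two ends from $Y(f)$. In rows II and III, the values $1$ and $0$ respectively are missing from $X(f)$. In particular, two consecutive values are never both missing.

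Note that $k$ is additive and that $k(L_\eps[g])\in\{3k(g)-2,3k(g)\}$. We have $L_1[1+x]=x(1+x)$ and $L_0[1+x]=1+x+x^2+x^3$. Also $L_\eps[qg]$ has the same support as $g^3$ for $q\ge2$. Hence $k(f)=1$ exactly for the multiples of the towers $F(1^a)$.

\emph{Products.} Let $f=gh$, with $k=k(g)\ge l=k(h)$. Then $Y(f)=Y(g)+Y(h)+\{0,1\}$ has no missing value. For $X(f)$ we use the Clebsch--Gordan rule. The values $j\ge k-l$ arise from the pair $(k,l)$. A value with $1\le j<k-l$ arises from $(j+l,l)$ or $(j+l-2,l)$. The value $0$ arises exactly when $X(g)\cap X(h)\ne\emptyset$. When $k\equiv l\pmod 2$, this can fail only if $l\notin X(g)$. If $l=1$ we are in row III, and it does fail. Otherwise $l=k-2\ge7$; then $X(g)$ contains both $3$ and $5$, and $X(h)$ contains one of them.

\emph{Plethysms.} Let $f=L_\eps[g]$. By the above, we may assume that $g$ is not a proper multiple and that $k=k(g)\ge2$. If $g=F(1^a0)$, then the non-zero coefficients of $f(1,x)$ are
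\[ 1,1,2,4,4,4,4,2,1,1\quad(\eps=0),\qquad\qquad 1,2,3,4,4,3,2,1\quad(\eps=1), \]
and the claim follows. Otherwise $X(g)$ contains some $k'\in\{k-2,k-4\}$. By \eqref{eq:mixed}, the triple $(k,k,k')$ gives all values up to $2k+k'$ in $X(f)$.

For hooks, let $y_0<y_1<\dots<y_s$ be the elements of $Y(g)$. The sums of non-constant triples run from $2y_0+y_1$ to $y_{s-1}+2y_s$ in steps of at most $2$. A sum $y$ contributes $y$, $y+1$ and $y+2$ to $Y(f)$. So no value is missing unless $g$ is in row I. In that case only the two outermost values at each end remain. They are as claimed, because $L_0[1+x+\cdots]=1+x+\cdots$ and $L_1[1+x+\cdots]=x+\cdots$.

It remains to consider row IV. Pieri's rule gives $(3,2,1)\notin\supp F(0)^2$, and the towers are covered by Lemma~\ref{lem:small}. The other two entries follow, as $s_{(3^3)/(2,1)}=s_{(3,2,1)}$ and $s_{(4^3)/(2,1)}=s_{(4,3,2)}$. The widths are checked by inspection.
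\end{proof}

\subsection{Positions and paths}

Fix $f\in\cF$ of degree $n$ and a word $\sigma$, and let $r=r(\sigma)$. Suppose that $r$ lines are peeled from $\lambda\in\cP(n)$, each time removing a first row or a first column, not necessarily the longer. Let their lengths be $\alpha_1,\dotsc,\alpha_r$ (possibly zero), and let $\tau$ be what remains. Put $t_i=n-\alpha_1-\dots-\alpha_i$, and define $e_\rho$ by \eqref{eq:e} for the prefixes $\rho$ of $\sigma$. Since $r(\sigma(r))\ge r-1$, induction gives
\begin{equation}\label{eq:mono}
e_\sigma=c_1t_1+\dots+c_rt_r-\text{constant},\qquad\text{with all }c_i>0.
\end{equation}
The $c_i$ depend only on $\sigma$, and the constant is linear in the $d_\rho$.

\begin{definition}
The \emph{position} of $\lambda$ at $\sigma$ is $(u;\tau)$, where $u=(e_{\sigma(1)},\dotsc,e_{\sigma(r)})$; note that $u_1=0$. Its \emph{size} is $v=|u|+|\tau|=e_\sigma+d_\sigma$. Its \emph{entries} are the $u_i$, indexed by $i$, and the lengths of the first row and column of $\tau$, both indexed by $r+1$. Its \emph{width} $w$ is its largest entry. A position with $u\ge0$ is
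\begin{itemize}
\item \emph{pure} if $w=v$;
\item \emph{safe} if $v\ge d_\sigma$ and $2v-w\ge T(d_\sigma)$;
\item \emph{on the face $\sigma$} if $u=0$ and $v=d_\sigma$.
\end{itemize}
\end{definition}

To pass from $\sigma$ to $\sigma j$ we set $u_j=v-d_\sigma$, and peel a line from $\tau$ if $j$ is new. This is the rule of Definition~\ref{def:d}. So a monomial $z^\alpha$ of $f$ becomes $z^uz_{r+1}^{\alpha_{r+1}}z_{r+2}^{\alpha_{r+2}}\cdots$ in $f_\sigma$, and in particular it satisfies $e_\sigma\ge0$.

\begin{lemma}\label{lem:face}
\begin{itemize}
\item[(a)] If $\lambda\in\supp f$, then $e_\sigma\ge0$.
\item[(b)] The difference $\langle f,s_\lambda\rangle-\langle f,h_{\alpha_1}\cdots h_{\alpha_r}s_\tau\rangle$ is a linear combination of coefficients in $f$ of monomials $z^\beta$ with $t_i(\beta)\le t_i$ for all $i\le r$, at least one inequality being strict.
\item[(c)] If $u\ge0$ and $v=d_\sigma$, then $\langle f,s_\lambda\rangle$ is the coefficient of $z^us_\tau(z_{r+1},z_{r+2},\dotsc)$ in $f_\sigma$. In particular,
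\begin{equation}\label{eq:face}
\langle f,s_\lambda\rangle=\langle\partial_\sigma f,s_\tau\rangle\qquad\text{if $\lambda$ is on the face $\sigma$.}
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Recall that $s_{(a)}$ and $s_{(1^a)}$ are interchangeable as factors when pairing with $f$. For (a), peel $\lambda$ completely. By Pieri's rule $z^\alpha$ then occurs in $f$. For (b), apply the identity $s_{(a,\nu)}=\sum_{j\ge0}(-1)^jh_{a+j}s_{\nu/(1^j)}$, or its conjugate, to each of the $r$ lines. A term with $j>0$ moves $j$ boxes from later factors to an earlier one. Part (c) follows, because by \eqref{eq:mono} the monomials in (b) have $e_\sigma<0$.
\end{proof}

The \emph{path} of $\lambda$ is the following sequence of words. Start at $\emptyset$. At $\sigma$, the path \emph{fails} if $v<d_\sigma$, and it \emph{ends} if the position is safe. Otherwise $2v-w\le(3d_\sigma-3)/2$, so $w\ge(v+3)/2$. Any two entries have sum at most $v+1$, so all entries but one are then smaller than $v/2$. We pass to $\sigma j$, where $j$ indexes the largest entry, peeling that line if $j$ is new.

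The new size is $2v-w-d_\sigma$. Hence
\begin{equation}\label{eq:small}
2v\le d_{\sigma^-}-3\qquad\text{at every word $\sigma\ne\emptyset$ of the path.}
\end{equation}
Along the path $u\ge0$, and the path stops at the latest when $d_\sigma=0$. It ends at $\emptyset$ exactly when $\lambda$ is central. We say that the path \emph{meets a hole} if at one of its words $\rho$ the position is $(0;\tau)$ with $\tau$ a hole of $\partial_\rho f$.

\begin{proposition}\label{prop:main}
Let $f\in\cF$ and $\lambda\in\cP(\deg f)$. If the path of $\lambda$ does not fail and meets no hole, then $\lambda\in\supp f$.
\end{proposition}

\section{The inductive step}\label{sec:induction}

We prove Proposition~\ref{prop:main} by induction on $n=\deg f$, the case $n=1$ being trivial. For each $n$ we treat products before plethysms. An overall scalar factor of $f$ may be ignored. Throughout this section $g$, $h$, $g_1$ and $g_2$ denote elements of $\cF$ of degree less than $n$.

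\subsection{Avoiding holes}

\begin{lemma}\label{lem:box}
Let $a=\deg g$ and $N=N(g)$.
\begin{itemize}
\item[(a)] If $\mu\in\cB_a(N)$ is not a hole of $g$, then $\mu\in\supp g$, unless $w(\mu)=N=a-d_1(g)$ and $\mu^{(1)}$ is a hole of $\partial_1g$.
\item[(b)] Every central partition of $a$ lies in $\supp g$ or is a hole of $g$.
\item[(c)] Every neighbour of a hole of $g$ lies in $\supp g$, except that the twins are neighbours of each other.
\item[(d)] Suppose that a hole $\mu$ of $g$ is a constituent of a non-rigid skew shape. Then this shape has a constituent in $\supp g$ which is a neighbour of $\mu$ or, if $\mu$ is a twin, of one of the twins.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The monomial $z_1^Nz_2^{a-N}$ occurs in $g$, and its values $t_i$ are $a-N,0,0,\dotsc$. By \eqref{eq:mono}, $e_\sigma(\mu)\ge0$, with equality only if $\mu$ has these values for $1\le i\le r(\sigma)$. So the path of $\mu$ does not fail. It can meet a hole at $\sigma\ne\emptyset$ only if $\sigma=1$ and $w(\mu)=N$.

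(b) In the exceptional case of (a) we have $d_1\ge3$. So $a\ge9$ and $w(\mu)\ge2a/3>a/2+1$.

(c) By Lemma~\ref{lem:thin}, a neighbour $\mu$ of a hole has width at most $N$. If equality holds, then $\mu^{(1)}$ is a line or empty, so it is not a hole. By inspection, no two holes of $g$ other than the twins are neighbours. Now apply (a).

(d) This follows from (c), (LR4) and Lemma~\ref{lem:skew}(a),(c).
\end{proof}

In particular, the holes of $g$ are exactly the partitions of width less than $N(g)$ outside $\supp g$. So they depend only on the symmetric function $g$, and not on its expression. Let $A(g)$ be the set of elements of $\supp g$ that are central or are neighbours of central holes of $g$.

\begin{lemma}\label{lem:exchange}
Let $\lambda/\nu$ be rigid of shape a central hole of $g$, and let $\nu^*\subseteq\lambda$ be a neighbour of $\nu$. Then one of the following holds:
\begin{itemize}
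\item $\lambda/\nu^*$ has a constituent in $A(g)$;
\item there are two neighbouring partitions $\pi\subseteq\lambda$ of $|\nu|$, both of width $w(\nu\cap\nu^*)$, such that $\lambda/\pi$ has a constituent in $A(g)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu$ be the hole. The shapes $\lambda/\nu$ and $\lambda/\nu^*$ become equal after a minimal box is deleted from each. So $\lambda/\nu^*$ has $\mu$ or a neighbour of $\mu$ as a constituent. If the first alternative fails, then by Lemma~\ref{lem:box} the shape $\lambda/\nu^*$ is rigid, of shape $\mu$ or the other twin.

The two shapes have the same maximal boxes. They are not both unrotated, since an unrotated diagram which is not a line is determined by its non-minimal boxes. So both have a single maximal box, and both are rotated. Being distinct, they must be the two twins, and $\lambda/(\nu\cap\nu^*)$ is the rotation of $(4,3,2,1)$. Add either of its two middle minimal boxes to $\nu\cap\nu^*$. The width does not change, and what remains has shape $(4,3,1,1)$ or $(4,2,2,1)$.
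\end{proof}

\begin{lemma}\label{lem:onehole}
Let $a=\deg g$, $b/2<c\le b$ and $\lambda\in\cB_{a+b}(\lfloor a/2\rfloor+1+c)$. If $2c=b+1$, assume that $\lambda$ is not thin. If $(b,c)=(3,2)$, assume also that $\lambda$ is not a hole of $gF(1)$. Then $c^\lambda_{\mu\nu}>0$ for some $\mu\in A(g)$ and $\nu\in\cB_b(c)$.
\end{lemma}

\begin{proof}
By (LR3) there is $\nu\in\cB_b(c)$ such that $\lambda/\nu$ has a central constituent $\mu$. By Lemmas~\ref{lem:box} and~\ref{lem:exchange}, we may assume that $\mu$ is a hole, $\lambda/\nu$ is rigid, and $\nu$ has no neighbour in $\cB_b(c)$ inside $\lambda$. Lemma~\ref{lem:nbr}(b) then gives $\lambda=(x^y)$ with $x,y\ge3$, and $\mu=(x^{y-1},x-1)$ or $\mu=(x^{y-2},x-1,x-2)$. The former is never a hole. The latter is a hole only if it is $(3,2,1)$ or a twin, and then $\lambda$ is a hole of $gF(1)$.
\end{proof}

\subsection{Central partitions}

\begin{lemma}\label{lem:central}
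Proposition~\ref{prop:main} holds when $\lambda$ is central.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:thin} we may assume that $\lambda$ is not thin.

\emph{Case 1: $f=gF(0)$.} Let $a=\deg g$, and assume that $\lambda_1=w(\lambda)$. As $\lambda$ is central and not thin, every line of $\lambda/(3)$ has at most $a/2+1$ boxes. By Lemmas~\ref{lem:skew}(b) and~\ref{lem:box}, we are done unless $\lambda/(3)$ is rigid of shape a hole $\mu$ of $g$.

If $\lambda_1>3$, then $\lambda/(3)$ has two minimal boxes. So $\lambda=(x^y)$ and $\mu=(x^{y-1},x-3)$ with $x\ge4$ and $y\ge3$, which is not a hole. Hence $\lambda=(3,\mu)\subseteq(3^3)$, and $\mu$ is $(2,1)$, $(3,3)$ or $(2,2)$. In the first two cases $\lambda$ is a hole of $f$. In the third, $\lambda/(1^3)$ has the constituent $(2,1,1)\in\supp g$.

\emph{Case 2: $f$ is a product with no factor $F(0)$.} Write $f=gh$ with $h$ indecomposable, and with $h\ne F(00)$ if possible. If $g$ or $h$ has no central hole, let $b$ be its degree, and apply Lemma~\ref{lem:onehole} to the other factor with $c=\lfloor b/2\rfloor+1$. (If $b=3$, the factor without holes is a multiple of $F(1)$ or has support $\cP(3)$; in the latter case take $c=3$.)

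So assume that both have central holes. Then both have degree at least $9$, and by Lemma~\ref{lem:small}(a) we may assume that $h\ne F(00)$. By Lemma~\ref{lem:onehole} there is $\nu\in A(h)$ such that $\lambda/\nu$ has a central constituent. We may assume that $\lambda/\nu$ is rigid of shape a hole of $g$.

We claim that $\nu$ has a central neighbour $\nu^*\subseteq\lambda$ in $\supp h$. If $\nu$ is central, it has a central neighbour $\pi\subseteq\lambda$ by Lemma~\ref{lem:nbr}(b), and we may assume that $\pi$ is a hole of $h$. If $\nu$ is not central, it is a neighbour of a central hole $\pi$ by definition. Up to conjugation, $\pi$ is $(3^3)$, or $(k,k-1)$ or $(k,1^{k-1})$ with $k\ge5$.
\begin{itemize}
\item If $\pi=(3^3)$, we may take $\nu=(4,3,2)$. As $\lambda\not\subseteq(4,3,3)$, one of $(5,3,1)$, $(4,4,1)$, $(4,3,1,1)$ serves as $\nu^*$.
\item If $\pi$ and $\nu$ are thin, we may take $\nu=(k+1,k-2)$ or $(k+1,1^{k-2})$. As $\lambda$ is not thin, $(k,k-2,1)$ or $(k,2,1^{k-3})$ respectively serves as $\nu^*$.
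\item If $\pi$ is thin and $\nu$ is not, then $\nu$ is central. The union of their diagrams lies in $\lambda$ and equals $(k,k-1,1)$ or $(k,2,1^{k-2})$. It has three removable boxes, and removing the third gives $\nu^*$.
\end{itemize}
Now apply Lemma~\ref{lem:exchange}. In its second alternative, the two partitions are central neighbours, so one of them lies in $\supp h$.

\emph{Case 3: $f=L_\eps[g]$ is not a tower.} By induction on the number of outer plethysms, \eqref{eq:sum} and \eqref{eq:prod} give $f\ge g_1^3$ or $f\ge L_1[g_1]L_1[g_2]$ for some $g_1,g_2$. These products have no holes, so Cases 1 and 2 apply.

\emph{Case 4: $f=L_\eps[g]$ is a tower.} By Lemma~\ref{lem:small}(b) we may assume that $a=\deg g\ge27$. Every non-thin partition of $a$ of width at most $(a+3)/2$ lies in $\supp g$. Indeed, if it is not central, then its position at the word $1$ is not pure and has size $(a-3)/2>a/3$, so it is safe and not on the face.

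For a partition $\pi$, let $t(\pi)$ be the least number of boxes that can remain after peeling two lines. Let $\mu_0$ consist of the boxes of $\lambda$ that lie in the top left $4\times4$ square, or have at least $a+1$ boxes to their right, or have at least $a+1$ boxes below them. Then $w(\mu_0)\le(a-1)/2$.

At most two lines of $\lambda$ have more than $a+1$ boxes. If two lines have at least $a+4$ boxes, then the last $a$ boxes of each avoid $\mu_0$. Otherwise $|\mu_0|\le(a-1)/2+12$. In both cases $|\mu_0|\le a$. By (LR3), $\lambda$ contains a central partition of $a$, so we may choose a central $\mu\in\cP(a)$ with $\mu_0\subseteq\mu\subseteq\lambda$.

The $4\times4$ square ensures that $t(\mu)\ge\min(2,t(\lambda))\geq1$, so $\mu\in\supp g$. By Lemma~\ref{lem:skew}(b), $\lambda/\mu$ has a central constituent, and this lies in $\supp g^2$. If $\lambda\notin\supp s_\mu^3$, then we are done by \eqref{eq:mixed}.

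Otherwise $t(\lambda)\ge3t(\mu)$ by (LR2), so $t(\mu)\ge2$. Then all neighbours of $\mu$ are non-thin, and so lie in $\supp g$. Choose $\kappa$ with $c^\lambda_{\kappa\mu}c^\kappa_{\mu\mu}>0$. By Lemma~\ref{lem:nbr}(a), the $(\mu,\mu)$-isotypic component of the Specht module $S^\kappa$ for $S_a\times S_a$ is a proper subspace. It is therefore not preserved by the transposition $(a,a+1)$, which commutes with $S_{a-1}\times S_{a-1}$. So $c^\kappa_{\nu\pi}>0$ for some $(\nu,\pi)\ne(\mu,\mu)$, with each of $\nu,\pi$ equal to $\mu$ or a neighbour of it. Again \eqref{eq:mixed} applies.
\end{proof}

\subsection{First reductions for non-central partitions}

From now on the path of $\lambda$ ends at a word $\sigma\ne\emptyset$. The position there is $(u;\tau)$, with size $v$ and width $w$, and $r=r(\sigma)$.

\begin{lemma}\label{lem:reduce}
We have $\lambda\in\supp f$ in each of the following cases:
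\begin{itemize}
\item[(a)] $\lambda$ is on the face of a non-empty prefix of $\sigma$ (possibly $\sigma$ itself);
\item[(b)] $w=v$;
\item[(c)] $v=d_\sigma(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let the position at this prefix $\rho$ be $(0;\pi)$. If $d_\rho=0$, apply \eqref{eq:face}. Otherwise Lemma~\ref{lem:compat} identifies the rest of the path of $\lambda$ with the path of $\pi$ for $\partial_\rho f$. So $\pi\in\supp\partial_\rho f$ by induction, and \eqref{eq:face} applies.

(b) Assume that (a) does not hold, so $v>0$. Let $i\ge2$ index an entry equal to $v$, and put $k=\max(r,i)$. Then $\lambda$ is exhausted by $k$ lines, of lengths $\alpha_1,\dotsc,\alpha_k$. Safety gives $v\ge T(d_\sigma)$. By \eqref{eq:small} and Lemma~\ref{lem:rec}(c), $z_i^v$ occurs in $f_\sigma$; that is, $z^\alpha$ occurs in $f$. If $k=2$, then $\lambda$ is thin of width at most $N(f)$, and Lemma~\ref{lem:thin} applies.

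Let $k\ge3$. Some letter $j\ne i$ occurs in $\sigma$ after the first occurrence of $k-1$. Otherwise $i=k$ and $\sigma=\rho\,(k-1)\,k\cdots k$, and $\lambda$ would be on the face $\rho\ne\emptyset$. Now $e_{\sigma(j)}=u_j=0$ and $r(\sigma(j))\ge k-1$. Apply Lemma~\ref{lem:face}(b) to the $k$ lines. By \eqref{eq:mono}, none of the monomials $z^\beta$ there occurs in $f$. So $\langle f,s_\lambda\rangle$ is the coefficient of $z^\alpha$, which is positive.

(c) Assume that (a) and (b) do not hold, so $u\ne0$. There is $g\in\cF$ of degree $v$ such that the part of degree $v$ of $f_\sigma$, minus $g(z_2,z_3,\dotsc)$, is a non-negative combination of terms $z_2^{y_2}\cdots z_r^{y_r}s_\pi(z_{r+1},\dotsc)$. Indeed, in the situation of Lemma~\ref{lem:rec}(f) take $g=p_1$. The property passes to products, and to plethysms by \eqref{eq:sum}.

By Lemma~\ref{lem:face}(c) we get $\langle f,s_\lambda\rangle\ge\langle g,s_D\rangle$, where $D$ is the disjoint union of $\tau$ and rows of lengths $u_i$. Safety gives $w\le v/2+1$, so $D$ has a central constituent by Lemma~\ref{lem:skew}(b). Since $D$ is disconnected, it is not rigid. Hence $\langle g,s_D\rangle>0$ by Lemma~\ref{lem:box}.
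\end{proof}

For the rest of this section we assume that none of (a)--(c) holds. In particular,
\begin{equation}\label{eq:new}
\text{if $u=0$ and the last letter of $\sigma$ is new, then $\sigma=1$,}
\end{equation}
because in that case $\lambda$ is on the face $\sigma^-$.

\subsection{Splitting a position}

All partitions will now be peeled in the same $r$ directions (row or column) as $\lambda$. The first lemma rebuilds a partition from a position.

\begin{lemma}\label{lem:lift}
Let $d^-=d_{\sigma^-}(g)$. Let $(y;\pi)$ be a position at $\sigma$ with $y\ge0$ and $y_1=0$, and let $b\ge d_\sigma(g)$ be its size. Suppose that $2b\le d^-+1$. In case of equality, suppose also that $(y;\pi)$ is not pure, or that $y=0$ and the last letter of $\sigma$ is not new. Then $(y;\pi)$ is the position of a partition $\mu$ of $\deg g$, and the following hold.
\begin{itemize}
\item[(a)] If $(y;\pi)$ is safe and $\mu\notin\supp g$, then at some prefix $\rho$ of $\sigma$ the position of $\mu$ is $(0;\eta)$, with $\eta$ a hole of $\partial_\rho g$.
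\item[(b)] Suppose that $2b<d^-$ or $b=0$. Then at each proper prefix of $\sigma$, either the size is $0$ or the entry selected by the next letter exceeds half the size. In particular, if $\rho\ne\sigma$ in (a), then $\eta$ is thin.
\item[(c)] Suppose that $(y;\pi)$ is not pure and that $\rho\ne\sigma$ in (a). Then $\rho=\sigma^-$, the last letter of $\sigma$ is new, $y=0$, $d_\sigma(g)=0$, and $\eta$ is $(3,2,1)$ or a twin.
\item[(d)] If $y=0$, $b=2$ and the last letter of $\sigma$ is not new, then $\rho=\sigma$ in (a).
\end{itemize}
\end{lemma}

\begin{proof}
Let $j$ be the last letter of $\sigma$. We \emph{lift} the position to $\sigma^-$ by replacing $y_j$ with
\[ \xi=d^--b+2y_j. \]
If $j$ is new, this means attaching a line of length $\xi$ to $\pi$. The lift has size $b'=d^-+y_j$, and $2\xi-b'=d^--2b+3y_j$.

Thus $\xi\ge b'/2$, and the line can be attached, unless $2b=d^-+1$ and $y_j=0$. In this last case $\xi=b-1$, and if $j$ is new then $w(\pi)\le b-1$ by hypothesis. So the lift still exists. It has size $d^-=2b-1$ and width at most $b$, so it is safe.

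In all cases $2y_j\le d^-$, so $2b'\le3d^-$. By Lemma~\ref{lem:rec}(a) we can therefore go on lifting until we reach $\emptyset$, and this constructs $\mu$.

(a) At each proper prefix, the position is safe or the selected entry is at least half the size. So the path of $\mu$ follows $\sigma$ until it ends, and it does not fail. Apply Proposition~\ref{prop:main} to $g$.

(b) If $2b<d^-$, then $2\xi>b'$ and $2b'<3d^-$. If $b=d^-=0$, then $b'=0$. The first assertion follows by induction. The second holds because no partition in row IV has more than half of its boxes in one line.

(c) Suppose that $(y;\pi)$ is not pure. Then $y_j<b$, so $2b'<3d^-$. Also $\xi\ge b-1\ge1$. The lift could be pure only if $j$ were new and a single box were attached to extend the line $\pi$. This needs $\xi=1$, so $b=2$ and $y=0$, and then $(y;\pi)$ is pure. Hence no lift is pure.

Let $i$ be the letter following $\rho$. The entry it selects in $(0;\eta)$ is at least $(|\eta|-1)/2\ge1$. So $i$ is new, and peeling a line of at least this length from $\eta$ does not leave a line. By Table~\ref{table}, $\eta$ is $(3,2,1)$ or a twin. The position at $\rho i$ then has the form $(0;\eta^*)$ with $2|\eta^*|\ge d_\rho(g)$. This is too large for the lift of a non-pure position, so $\rho i=\sigma$. Finally $d_\sigma(g)=d_1(\partial_\rho g)=0$ by Lemma~\ref{lem:compat}.

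(d) The first lift has $j$th coordinate $\xi\ge1$ and a non-empty partition. So $\rho\ne\sigma^-$, and the argument for (c), applied to this lift, excludes shorter prefixes.
\end{proof}

The lengths of the lines of $\mu$ depend linearly on $y$, $|\pi|$ and the $d_\rho(g)$. Suppose that $d_\rho(f)=d_\rho(g_1)+d_\rho(g_2)$ for all proper prefixes $\rho$ of $\sigma$, and that $\mu^k$ has position $(u^k;\tau^k)$ for $g_k$. Then (LR1) gives
\begin{equation}\label{eq:add}
c^\lambda_{\mu^1\mu^2}=c^\tau_{\tau^1\tau^2}\qquad\text{if $u=u^1+u^2$ and $|\tau|=|\tau^1|+|\tau^2|$.}
\end{equation}

\begin{lemma}\label{lem:split}
Let $\delta_k=d_\sigma(g_k)$ for $k=1,2$. Let $v=v_1+v_2$ and $w\le c_1+c_2$ for integers with $v_k\ge\delta_k$ and
\[ v_k/2<c_k\le\min\big(v_k,\,2v_k-T(\delta_k)\big)\qquad(\text{or }v_k=c_k=0). \]
Suppose that whenever $v_k=\delta_k\ge3$, the other index $l$ satisfies $v_l>\delta_l$, $v_l\ge4$ and $c_l\ge v_l/2+1$. Then there are non-negative positions $(u^k;\tau^k)$ of size $v_k$, with $u=u^1+u^2$ and $c^\tau_{\tau^1\tau^2}>0$, such that for each $k$ one of the following holds:
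\begin{itemize}
\item the position has width at most $c_k$ (so is safe), and is not $(0;\eta)$ for a hole $\eta$ of $\partial_\sigma g_k$;
\item $u^k=0$ and $\tau^k\in\supp\partial_\sigma g_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Think of $(u;\tau)$ as $v$ units divided into classes: one class of size $u_i$ for each $i$, one class for a longest line of $\tau$, and a singleton for each other box of $\tau$. Let $y_i\le w$ be the class sizes. Then $\sum_i\min(y_i,c_k)\ge v_k$ for each $k$. This is clear if two classes exceed $c_k$, and otherwise the sum is at least $v-c_l\ge v_k$.

Hence we can choose $x_i$ with $\max(0,y_i-c_2)\le x_i\le\min(y_i,c_1)$ and $\sum x_i=v_1$. This divides the units into two groups, where group $k$ has $v_k$ units and at most $c_k$ from each class. It defines $u^1$ and $u^2$. If group $k$ has $b_k$ boxes of $\tau$, then $w(\tau)\le\min(b_1,c_1)+\min(b_2,c_2)$. So (LR3) provides $\tau^1$ and $\tau^2$ of the required widths.

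A hole can arise only if $v_k=\delta_k\ge3$ and $u^k=0$. If $b_l\ge2$, then $c=\min(b_l,c_l)$ satisfies $2c>b_l+1$. In that case we use Lemma~\ref{lem:onehole} for $\partial_\sigma g_k$ in place of (LR3). If $b_l\le1$, then $u^l\ne0$, and we first exchange one unit of $u^l$ with a box from group $k$. The bounds on the classes still hold, since $c_l\ge2$. Now $u^k\ne0$ and $v_l>\delta_l$, so there is no hole.
\end{proof}

\subsection{Products}

\begin{lemma}\label{lem:product}
If $f=g_1g_2$, then $\lambda\in\supp f$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\delta_k=d_\sigma(g_k)$, $T_k=T(\delta_k)$ and $U_k=\max(0,\lfloor(d_{\sigma^-}(g_k)-1)/2\rfloor)$. Then $\delta_k\le T_k\le U_k$, and $\delta_1+\delta_2<v\le U_1+U_2$ by \eqref{eq:small}. So we can write $v=v_1+v_2$ with $\delta_k\le v_k\le T_k$ for both $k$, or with $T_k\le v_k\le U_k$ for both $k$.

Put $c_k=\min(v_k,2v_k-T_k)$, which exceeds $v_k/2$ if $v_k>0$. In the first case $c_1+c_2\ge2v-T(\delta_1+\delta_2)\ge w$, and in the second $c_1+c_2=v$. If $v_k=\delta_k\ge3$, we are in the first case, so $\delta_l<v_l\le T_l$. This forces $\delta_l\ge3$, $v_l\ge4$ and $c_l\ge v_l/2+2$.

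Thus Lemma~\ref{lem:split} applies. By Lemma~\ref{lem:lift} and \eqref{eq:add} we obtain partitions $\mu^1,\mu^2$ with $c^\lambda_{\mu^1\mu^2}>0$. If $\mu^k\notin\supp g_k$, then by \eqref{eq:face} and Lemma~\ref{lem:lift}(a),(b) its position at some proper prefix $\rho_k$ is $(0;\eta)$, with $\eta$ a thin hole of $\partial_{\rho_k}g_k$.

\emph{Step 2.} Suppose that this happens for $k=1$. If it also happens for $k=2$, assume that $\rho_1$ is at least as long as $\rho_2$. Let $\tilde\lambda$, $\eta$ and $\nu$ be what remains of $\lambda$, $\mu^1$ and $\mu^2$ after $r(\rho_1)$ lines. Then $\eta$ is a constituent of $\tilde\lambda/\nu$. The letter after $\rho_1$ is new; say that it peels a row.

The position of $\mu^2$ at $\rho_1$ has non-zero size, since otherwise $\rho_1\ne\emptyset$ and $\lambda$ would be on the face $\rho_1$. By Lemma~\ref{lem:lift}(b), each of $\eta$, $\nu$ and $\tilde\lambda$ therefore has more than half of its boxes in its first row. The shape $\tilde\lambda/\nu$ meets the first row. If it were rigid of shape $\eta$, it would meet the second row too, and we would have $\nu_1=\nu_2$ or $\tilde\lambda_1=\tilde\lambda_2$. So it is not rigid.

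By Lemma~\ref{lem:box}(d), we may replace $\eta$ by a neighbour in $\supp\partial_{\rho_1}g_1$ which is a constituent of $\tilde\lambda/\nu$. Reattach the first $r(\rho_1)$ lines. By \eqref{eq:face} and (LR1), the new $\mu^1$ lies in $\supp g_1$ and still satisfies $c^\lambda_{\mu^1\mu^2}>0$.

If necessary, repeat this for $\mu^2$. If $\rho_2$ is shorter than $\rho_1$, the first $r(\rho_2)+1$ lines have not changed. If $\rho_2=\rho_1$, the first row of $\eta$ has grown by at most one box, and it has not shrunk because $\tilde\lambda_1=\eta_1+\nu_1$. So it still contains more than half of the boxes, and the new skew shape still meets the first row. In both cases the same argument applies.
\end{proof}

\subsection{Plethysms}

\begin{lemma}\label{lem:cube}
If $f=L_\eps[g]$, then $\lambda\in\supp f$.
\end{lemma}

\begin{proof}
\emph{Step 1: reductions.} Note that $\lambda$ is not thin, since a non-central thin partition has a pure position at $\sigma$. So $\lambda$ is not a hole of any element of $\cF$. By Lemma~\ref{lem:product}, we are therefore done if $f\ge f'$ for a product $f'$ having the same $d_\rho$ as $f$ for all prefixes $\rho$ of $\sigma$.

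If $g=qh$ with $q\ge2$, take $f'=h^3$. If $g=g_1g_2$, take $f'=L_\eps[g_1]L_0[g_2]$, using \eqref{eq:prod}. Here we order the factors so that $g_1$ and $g$ have the same critical prefixes of $\sigma$, as follows. If $d_\sigma(g)>0$, choose $g_1$ with $d_\sigma(g_1)>0$. Otherwise let $\rho$ be the shortest prefix with $d_\rho(g)=0$. Choose $g_1$ with $d_{\rho^-}(g_1)>0$ if $\rho$ is critical for $g$, and with $(g_1)_\rho(0)\ge2$ if it is not.

If $g=L_{\eps'}[qp_1]$ with $q\ge2$, then $f\ge p_1^9$. If $f$ is a tower of degree at most $27$, use Lemma~\ref{lem:small}(b). Here $w(\lambda)<M$ because $\lambda$ is not on the face $1$, and the paths of the two exceptional partitions of $27$ fail at the word $12$.

So assume that $g=L_{\eps'}[h]$ has degree at least $6$ and $g\ne F(00)$. Put $d=d_\sigma(g)$ and $d^-=d_{\sigma^-}(g)$. By Lemma~\ref{lem:rec}, $d\ne2$. Since $v>w\ge1$, \eqref{eq:small} shows that $d_\rho(f)=3d_\rho(g)$ for all proper prefixes $\rho$, and that $d^-\ge3$. Writing $R=v-w$, we have
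\[ 3d<v\le\tfrac32(d^--1),\qquad R\ge1,\qquad R\ge T(3d)-v. \]
We will find $\mu\in\supp g$ and $\kappa\in\supp g^2$ with $c^\lambda_{\mu\kappa}>0$ and $\lambda\notin\supp s_\mu^3$. By \eqref{eq:mixed}, this suffices.

\emph{Step 2: splitting.} Call the position \emph{tight} if $d\ge3$ and $R=T(3d)-v\le2$. Put
\[ v_1=\begin{cases}T(d)&\text{in the tight case},\\ \max(2,\lfloor v/3\rfloor+1)&\text{otherwise},\end{cases}\qquad v_2=v-v_1. \]
In the tight case $v_2=T(2d)+1-R$ by \eqref{eq:T}. In both cases $d<v_1\le(d^-+1)/2$ and $2d\le v_2<d^-$. We now choose positions $(u^1;\tau^1)$ for $g$ and $(u^2;\tau^2)$ for $g^2$, of sizes $v_1$ and $v_2$.

If $d\le1$, then all positions of these sizes are safe, and there are no holes at $\sigma$. Choose $u^1\le u$ and $\tau^1\subseteq\tau$ of total size $v_1$. Let $u^2=u-u^1$, and let $\tau^2$ be a constituent of $\tau/\tau^1$. As $(u;\tau)$ is not pure, we can arrange that $u^1\ne0$ if $u\ne0$, and that $(u^1;\tau^1)$ is not pure unless $u=0$ and $v_1=2$.

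If $d\ge3$, we apply Lemma~\ref{lem:split} with $c_1=v_1-R_1$ and $c_2=v_2-R_2$, where
\[ R_1=\max(1,T(d)-v_1),\qquad R_2=\max(0,T(2d)-v_2). \]
Here $v_1\ge4$, so $c_k>v_k/2$. If $v_2=2d$, then $v_1=d+1$ and $c_1=\min(d,\lfloor d/2\rfloor+3)\ge v_1/2+1$. It remains to check that $R_1+R_2\le R$. In the tight case equality holds. Otherwise there are three possibilities.
\begin{itemize}
\item If $R_2=0$, use $R\ge1$ and $R\ge T(3d)-v>3(T(d)-v_1)$.
\item If $R_2>0$ and $v_1\le T(d)$, then $R_1+R_2\le T(3d)-v$ by \eqref{eq:T}.
\item If $R_2>0$ and $v_1>T(d)$, then $2v_1-3\le v_2\le3d-2$. This forces $v_1=T(d)+1$ and $R_2=T(3d)-v\le2$. As the position is not tight, $R\ge R_2+1=R_1+R_2$.
\end{itemize}
Since $v_1>d$, the first position has width at most $c_1<v_1$, so it is not pure.

\emph{Step 3: the two partitions.} By \eqref{eq:new} and $\deg g\ge6$, both positions satisfy the hypotheses of Lemma~\ref{lem:lift}. Let $\mu$ and $\kappa$ be the resulting partitions. Then $c^\lambda_{\mu\kappa}>0$ by \eqref{eq:add}. No square in Table~\ref{table} has a thin hole, so $\kappa\in\supp g^2$ by Lemma~\ref{lem:lift}(a),(b) and \eqref{eq:face}.

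Suppose that $\mu\notin\supp g$. Since $v_1>d$, the prefix $\rho$ in Lemma~\ref{lem:lift}(a) is proper. If $(u^1;\tau^1)$ is not pure, then Lemma~\ref{lem:lift}(c) gives $d=0$ and $u^1=0$, so $u=0$. By \eqref{eq:new} we get $\sigma=1$. So $g$ is a multiple of $F(0)^2$ or $F(00)$, which has been excluded.

If $(u^1;\tau^1)$ is pure, then $u=0$ and $v_1=2$. By \eqref{eq:new} and Lemma~\ref{lem:lift}(d), again $\sigma=1$. Then $\mu$ is a hole of $g$ of width $\deg g-2$. No indecomposable entry of Table~\ref{table} has such a hole. Hence $\mu\in\supp g$.

\emph{Step 4.} Suppose that $\lambda\in\supp s_\mu^3$. By (LR2), $t_i(\lambda)\ge3t_i(\mu)$ for all $i$, when both are peeled in the same directions. By \eqref{eq:mono}, this gives $u\ge3u^1$, and so $v\ge3v_1$. This is false unless the position is tight.

In the tight case, fix an entry of $(u;\tau)$ equal to $w$. The size minus this entry is a sum of some of the $u_i$ and one of $t_r$, $t_{r+1}$. So its value $R\le2$ for $\lambda$ is at least three times its value for $\mu$. But the latter is positive, as $(u^1;\tau^1)$ is not pure. This is a contradiction.
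\end{proof}

Lemmas~\ref{lem:central}, \ref{lem:reduce}, \ref{lem:product} and~\ref{lem:cube} complete the proof of Proposition~\ref{prop:main}. In particular, Lemmas~\ref{lem:box} and~\ref{lem:lift} hold for every $g\in\cF$.

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:a}]
Let $\lambda\in\Omega(\theta)$. Then (i) holds by Lemma~\ref{lem:face}(a). Suppose that (ii) fails at $\sigma$. Then $e_\sigma=0$ and $t_{r(\sigma)}=d_\sigma$, so $u=0$ and $\lambda$ is on the face $\sigma$. This contradicts \eqref{eq:face} and Lemma~\ref{lem:thin}.

Conversely, assume (i) and (ii). The path of $\lambda$ always peels a longest line, so it does not fail and meets no hole. Hence $\lambda\in\Omega(\theta)$ by Proposition~\ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:b}]
Consider a word $(1,i_1,\dotsc,i_{j-1})$ with $j\le z+1$. Call $i_l$ \emph{frozen} if position $a_l$ is immediately preceded by a $0$. Call the word \emph{admissible} if no frozen letter occurs again later.

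We claim that the critical words for $F(\sfs)$ are the admissible words of length $z+1$, and that for such a word $\sigma$
\[ E_{\sigma,i}(F(\sfs))=\begin{cases}
1+qx+\cdots\text{ with }q\ge2&\text{if $i$ is a frozen letter of $\sigma$},\\
1+x+qx^2+\cdots\text{ with }q\ge1&\text{if it is not, and $\sfs$ ends in $0$},\\
1+x&\text{otherwise}.
\end{cases} \]
This is clear for the empty sequence. Appending $0$ keeps the critical words and the linear coefficients, and makes the quadratic coefficients positive.

Now append $1$. An integer $(q^3-q)/3$ never equals $1$. So by Lemma~\ref{lem:rec}(e),(f), the new critical words are the $\sigma j$ with $\sigma$ critical and $j$ not frozen in $\sigma$. The claim follows from Lemma~\ref{lem:rec}(f), since
\[ x^{-1}L_1[1+x]=1+x,\qquad x^{-1}L_1[1+x+qx^2+\cdots]=1+(1+q)x+\cdots. \]

Thus an admissible word of length $j\le z$ acquires $d_\sigma=1$ and $\partial_\sigma=p_1$ at step $a_j$, and no other non-empty word acquires a positive $d_\sigma$. Lemma~\ref{lem:rec}(e) now gives the theorem.
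\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c}]
The inequality $e_1\ge0$ says that $w(\lambda)\le n-d_1$. By \eqref{eq:face}, equality is attained by $(n-d_1,\tau)$ for any $\tau\in\supp\partial_1f$. This gives $M(\theta)$.

If $N=N(f)<n$, then $(N+1,n-N-1)\notin\Omega(\theta)$, so $m(\theta)\le N$. The partitions in $\cB_n(N)\setminus\Omega(\theta)$ are given by Lemmas~\ref{lem:thin} and~\ref{lem:box}(a), together with \eqref{eq:face}. Since $N=n-d_1$ exactly when $d_{12}=0$, the formula for $m(\theta)$ follows.

For the last assertion, use Lemma~\ref{lem:box}(b). The holes of width less than $n/2$ all lie in row IV, where $n\le12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:d}]
(a) By Theorem~\ref{thm:a} and Proposition~\ref{prop:main}, it suffices to follow the path of $\lambda$. By Lemma~\ref{lem:rec}(a), this contains at most $1+\log_3n$ non-empty words. For each such $\sigma$, we compute $d_\sigma$, $\partial_\sigma$ and the $E_{\sigma,i}$ for the $O(n)$ subexpressions of $F_\theta$, using \eqref{eq:E} and Lemma~\ref{lem:rec}(d)--(f). By symmetry only $i\le r(\sigma)+1$ is needed. Each $E_{\sigma,i}$ is a polynomial in one variable of degree $O(n)$, with coefficients at most $n!$. So the computation takes polynomial time.

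(b) There are $B_{k-1}$ words $\sigma$ of length $k$, and all are critical for $g=F(1^{k-1})$. Let $\mu_\sigma$ be the partition with position $(0;\emptyset)$ at $\sigma$ for $g$, all peeled lines being rows. It lies in $\supp g$ by \eqref{eq:face}. By Lemma~\ref{lem:lift}(b), $\mu_\sigma$ determines $\sigma$, and each of its rows exceeds the sum of the later ones. So the $t_i$ are additive on sums of the partitions $\mu_\sigma$.

For $F(1^k)$, the partition $3\mu_\sigma$ has $e_\sigma=-1$. On the other hand, $2\mu_\sigma+\mu_\rho\in\Omega(\phi(1^k))$ for $\rho\ne\sigma$, by \eqref{eq:mixed}. A linear inequality violated by both $3\mu_\sigma$ and $3\mu_\rho$ is also violated by $2\mu_\sigma+\mu_\rho$. Hence each $3\mu_\sigma$ must be excluded by a different inequality.
\end{proof}

\end{document}
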